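\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\IL}{\mathsf{IL}}
\newcommand{\ILR}{\mathsf{ILR}}
\newcommand{\ILWR}{\mathsf{ILWR}}
\newcommand{\logic}{\mathsf{L}}
\newcommand{\axR}{\mathsf{R}}
\newcommand{\axW}{\mathsf{W}}
\newcommand{\R}{\mathrel{R}}
\renewcommand{\S}[1]{\mathrel{S_{#1}}}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Ban}{\mathrm{Ban}}
\newcommand{\trm}{\mathfrak{M}}

\title{The Interpretability Logics $\ILR$ and $\ILWR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the interpretability logics $\ILR$ and $\ILWR$ are complete with respect to Veltman frames. The countermodels resemble the \textit{trace model} that Christensen devised for first-order intuitionistic modal logic: each point is a record of its own modal predecessors, and new points are supplied by an extension theorem for modal chains. For $\ILWR$ the construction can be kept finite, so this logic also has the finite model property and is decidable.
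\end{abstract}

\maketitle

\section{Introduction}

Provability logic describes what a theory can prove about its own provability predicate, and for a very wide range of theories the answer is the same, namely the G\"odel--L\"ob logic. Interpretability logic adds a binary modality, with $A\rhd B$ saying that the base theory extended by $A$ interprets the base theory extended by $B$. Here the answer depends on the theory. Peano arithmetic has the logic $\mathsf{ILM}$ \cite{berarducci,shavrukov}, while sufficiently strong finitely axiomatized sequential theories have $\mathsf{ILP}$ \cite{visser}. The central open problem of the subject is to determine $\IL(\mathrm{All})$, the set of principles common to all reasonable arithmetical theories \cite{joostenvisser}. Its known members include the principles $\axW$ and $\axR$, as well as two infinite series that generalize $\axR$ \cite{series}.

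Relational semantics has been a main source of such principles, so it matters which of the resulting logics are complete. De Jongh and Veltman proved the completeness of the base logic $\IL$ and of $\mathsf{ILM}$, $\mathsf{ILP}$, and $\mathsf{ILW}$ with respect to what are now called Veltman frames \cite{djv,djvw}. Goris and Joosten added $\mathsf{ILM}_0$ and $\mathsf{ILW}^*$ \cite{matters}. The next candidate for $\IL(\mathrm{All})$, the logic $\mathsf{ILP}_0\mathsf{W}^*$, turned out to be incomplete: $\axR$ is valid on its frames but is not derivable in it \cite{newprinciple}.

Whether adding $\axR$ restores completeness has been open since then. The best result we know of is due to Mikec and Vukovi\'c \cite{mikecvukovic}, who showed that $\ILR$ is complete, and has the finite model property, with respect to the more liberal generalized Veltman (or Verbrugge) semantics. They left completeness for Veltman frames open; see also the survey \cite{survey}. For $\ILWR$, completeness has been open for both semantics, and the obstacles are discussed in \cite{labelling,mikec}. To our knowledge its decidability has been open as well.

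We settle these problems. Both logics are complete with respect to Veltman frames (Theorems \ref{ilr} and \ref{ilwr}), and $\ILWR$ has the finite model property and is decidable. The difficulty with $\axR$ is that its frame condition looks backwards: it prescribes predecessors for points that have yet to be built. Christensen \cite{christensen}, whose terminology we follow, met a difficulty of this kind in first-order Fischer Servi logic and overcame it with two devices, both of which have analogues here. First, a point is a \textit{record} that carries its modal predecessors with it. Second, the formulas that a new point must avoid are computed backwards along a modal chain, each set being obtained from the next by prefixing a modality and closing under consequence. Within interpretability logic, points that are finite sequences go back to \cite{djv}, our deductive lemmas are versions of the labelling lemmas of \cite{smart,labelling}, and labels are iterated along chains in \cite{labelling,mikec}. What we add is a \textit{trace} that keeps track of predecessors which take effect only after a delay, and a proof that everything a record owes to one predecessor is captured by a single chain.

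The paper is organized as follows. Section \ref{logics} presents the logics and the deductive facts that we need, and Section \ref{semantics} recalls their semantics. Section \ref{trace} builds the trace model and proves the completeness of $\ILR$. Section \ref{addw} treats $\ILWR$.

\section{The Logics}
\label{logics}

\subsection{The Hilbert System}
Formulas are given by
\[A::= p \mid \bot \mid (A\to A)\mid \square A\mid (A\rhd A).\]
The other connectives are defined classically, and $\lozenge A$ is $\neg\square\neg A$. The symbol $\rhd$ binds more weakly than $\land$ and $\lor$ but more strongly than $\to$. For a set $X$ of formulas, $\lozenge^dX$ is $\{\lozenge^dA : A\in X\}$. The logic $\IL$ is given in Figure \ref{system}. We obtain $\ILR$ by adding the scheme $\axR$, and $\ILWR$ by adding both $\axR$ and $\axW$.

\begin{figure}[h]
\begin{tabular}{| l | l |}
\hline
\multicolumn{2}{| c |}{The Logic $\IL$}\\
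\hline
Taut & all instances of classical tautologies\\
K & $\square(A\to B)\to(\square A\to\square B)$\\
L\"ob & $\square(\square A\to A)\to\square A$\\
J1 & $\square(A\to B)\to A\rhd B$\\
J2 & $(A\rhd B)\land(B\rhd C)\to A\rhd C$\\
J3 & $(A\rhd C)\land(B\rhd C)\to A\lor B\rhd C$\\
J4 & $A\rhd B\to(\lozenge A\to\lozenge B)$\\
J5 & $\lozenge A\rhd A$\\
Rules & modus ponens; from $A$ infer $\square A$\\
\hline
\multicolumn{2}{| c |}{Further Principles}\\
\hline
$\axR$ & $A\rhd B\to \neg(A\rhd\neg C)\rhd B\land\square C$\\
$\axW$ & $A\rhd B\to A\rhd B\land\square\neg A$\\
\hline
\end{tabular}
\caption{Axioms and rules}
\label{system}
\end{figure}

From now on $\logic$ is either $\ILR$ or $\ILWR$, the symbol $\vdash$ denotes provability in $\logic$, and a \textit{theory} is a maximal $\logic$-consistent set.

\subsection{Deductive Facts}
We describe the successors of a theory by the formulas they must avoid. Up to negation, the following sets are the full labels of \cite{labelling}.

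\begin{defn}
Let $\Gamma$ be a theory. A \textit{$\Gamma$-ideal} is a set $I$ of formulas that contains $\bot$, is closed under disjunction, and contains $A$ whenever $A\rhd B\in\Gamma$ and $B\in I$.
\end{defn}

By J1--J3, the least $\Gamma$-ideal containing a set $X$ is
\[\gen{X}{\Gamma}=\{A : A\rhd\textstyle\bigvee X_0\in\Gamma\text{ for some finite }X_0\subseteq X\}.\]

\begin{lem}
\label{ideals}
Let $I$ be a $\Gamma$-ideal.
\begin{enumerate}[{\normalfont (1)}]
\item If $\vdash A\to B$ and $B\in I$, then $A\in I$.
\item If $\lozenge A\notin\Gamma$, then $A\in I$.
\item If $A\in I$, then $\lozenge A\in I$.
\item If $A\notin I$, then some theory disjoint from $I$ contains $A$ and $\square\neg A$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (2) follow from J1, and (3) from J5. For (4), let $A'=A\land\square\neg A$. L\"ob's axiom gives $\vdash A\to A'\lor\lozenge A'$, so $A'\notin I$ by (1) and (3). As $I$ is closed under disjunction, (1) shows that $\{A'\}\cup\{\neg C : C\in I\}$ is consistent.
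\end{proof}

Each of the two further principles is used only through one of the next two lemmas.

\begin{lem}
\label{rlemma}
Let $I$ be a $\Gamma$-ideal, let $\Delta$ be a theory disjoint from $I$, and let $J$ be a $\Delta$-ideal. Then $\gen{I\cup\lozenge J}{\Gamma}\subseteq J$.
\end{lem}
\begin{proof}
If $A$ belongs to the left side, then $A\rhd C\lor\lozenge E\in\Gamma$ for some $C\in I$ and $E\in J$. By $\axR$, the theory $\Gamma$ contains $\neg(A\rhd E)\rhd(C\lor\lozenge E)\land\square\neg E$, and hence $\neg(A\rhd E)\rhd C$. So $\neg(A\rhd E)\in I$. Therefore $A\rhd E\in\Delta$, which gives $A\in J$.
\end{proof}

\begin{lem}
\label{wlemma}
Let $\logic=\ILWR$ and let $I$ be a $\Gamma$-ideal. If $A\notin I$, then $A\notin\gen{I\cup\{\lozenge A\}}{\Gamma}$.
\end{lem}
\begin{proof}
Suppose that $A\rhd C\lor\lozenge A\in\Gamma$ with $C\in I$. By $\axW$ we have $A\rhd(C\lor\lozenge A)\land\square\neg A\in\Gamma$. So $A\rhd C\in\Gamma$, and $A\in I$.
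\end{proof}

\section{Relational Semantics}
\label{semantics}

\begin{defn}
A \textit{Veltman frame} is a triple $(U,R,(S_w)_{w\in U})$ such that:
\begin{enumerate}[(i)]
\item $R$ is a transitive relation on $U$ with no infinite path $w_0\R w_1\R\cdots$;
\item $S_w$ is a reflexive and transitive relation on $\{y : w\R y\}$;
\item if $w\R y\R z$, then $y\S{w}z$.
\end{enumerate}
A \textit{model} is a frame with a valuation. The box is interpreted by $R$, and
\[w\Vdash A\rhd B\quad\text{iff}\quad\text{for all $y$ with $w\R y$ and $y\Vdash A$ there is $z$ with $y\S{w}z$ and $z\Vdash B$.}\]
\end{defn}

The principles $\axR$ and $\axW$ correspond to the following conditions \cite{newprinciple,djvw}.
\begin{enumerate}
\item[(FR)] If $w\R x\R y\S{w}y'\R z$, then $y\S{x}z$ (and in particular $x\R z$).
\item[(FW)] For no $w$ is there an infinite sequence $y_0\S{w}s_0\R y_1\S{w}s_1\R\cdots$.
\end{enumerate}

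\begin{thm}[Soundness]
\label{sound}
The theorems of $\ILR$ are valid on all Veltman frames satisfying {\normalfont (FR)}. The theorems of $\ILWR$ are valid on all Veltman frames satisfying {\normalfont (FR)} and {\normalfont (FW)}.
\end{thm}
\begin{proof}
The theorems of $\IL$ are valid on all Veltman frames \cite{djv}, and the rules preserve validity. Let $w\Vdash A\rhd B$.

For $\axR$, suppose that $w\R x$ and $x\Vdash\neg(A\rhd\neg C)$. There is $y\Vdash A$ with $x\R y$ all of whose $S_x$-successors satisfy $C$. Choose $y'\Vdash B$ with $y\S{w}y'$. Then $x\S{w}y'$, and $y'\Vdash\square C$ by (FR).

For $\axW$, suppose that $w\R y_0$ and $y_0\Vdash A$, but no $S_w$-successor of $y_0$ satisfies $B\land\square\neg A$. Alternately choosing points $s_i\Vdash B$ and $y_{i+1}\Vdash A$ produces a sequence forbidden by (FW).
\end{proof}

\section{The Trace Model Construction}
\label{trace}

\subsection{Records}
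Fix a formula $\varphi$ with $\nvdash\varphi$. Since $\square A\leftrightarrow\neg A\rhd\bot$ is both provable and valid, we may assume that $\square$ does not occur in $\varphi$. Let $\Phi$ be the set of subformulas of $\neg\varphi$. A \textit{type} is a conjunction, in a fixed order, that contains exactly one of $A$ and $\neg A$ for each $A\in\Phi$. Let $M$ be the number of types.

To see what a point has to remember, suppose that $w\R x\R u\R y$ and $y\S{x}y_1\S{w}y_2$. By (FR), the point $u$ must see everything one step above $y_1$, though it need not see $y_1$. Applying (FR) twice, $u$ must also see everything two steps above $y_2$. So a point must know, for each $d$, which earlier points will be predecessors of everything $d$ steps above it, and what is owed to each of them. We store this information in sets of words.

\begin{defn}
\label{records}
The following notions are defined by simultaneous recursion.
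\begin{enumerate}[(i)]
\item A \textit{record} is a pair $x=(\sigma_x,A)$, where $\sigma_x$ is a modal chain and $A\in\Phi\setminus I(\sigma_x)$. For each record we fix a theory $\Gamma_x$ that is disjoint from $I(\sigma_x)$ and contains $A$ and $\square\neg A$.
\item A \textit{gate} of a record $x$ is a pair $a=(x,B_a)$ with $B_a\in\Phi$. A gate inherits all data attached to its record, so that $\sigma_a=\sigma_x$ and $\Gamma_a=\Gamma_x$.
\item A \textit{word} is a finite nonempty sequence of gates and types. For a modal chain $\sigma$, we let $\Pre_d(\sigma)$ be the set of gates that begin some word in $T_d(\sigma)$. For gates $u$ and $v$, we write $v<u$ if $v\in\Pre_0(\sigma_u)$.
\item A \textit{modal chain} is a finite sequence $(a_0,\beta_0)\cdots(a_r,\beta_r)$, where $a_0<\cdots<a_r$ are gates and the $\beta_i$ are sets of types. The empty chain $\varepsilon$ is allowed.
\item The set $I(\varepsilon)$ consists of the refutable formulas. For $\sigma=(a,\beta)\tau$,
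\[I(\sigma)=\gen{\{B_a\}\cup\lozenge\beta\cup\lozenge I(\tau)}{\Gamma_a}.\]
\item The \textit{trace} of $\sigma$ is the sequence of sets of words $T_0(\sigma),T_1(\sigma),\ldots$ given by $T_d(\varepsilon)=\varnothing$ and, for $\sigma=(a,\beta)\tau$,
\begin{align*}
T_0(\sigma)&=Y(\sigma)\cup T_1(\sigma_a),\\
T_d(\sigma)&=Y(\sigma)\cup T_{d+1}(\sigma_a)\cup\beta\cup T_{d-1}(\tau)\qquad(d\geq1).
\end{align*}
Here $Y(\sigma)$ consists of the words $v_1\cdots v_k\,a\,\pi$ such that $k\geq0$, $v_1<\cdots<v_k<a$, and $\pi$ is either empty or a member of $\beta\cup T_0(\tau)$. Types are identified with one-letter words.
\end{enumerate}
\end{defn}

The theory in (i) exists by Lemma \ref{ideals}(4) if $\sigma_x\neq\varepsilon$, and by L\"ob's rule otherwise. The gate $(x,B)$ leads to those successors of $x$ from which no $B$-point can be reached by $S_x$. The sets $\beta_i$ matter only in Section \ref{addw}.

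The recursion is on \textit{rank}. The empty chain has rank $0$, any other chain has the largest rank of its gates, and a record $x$ and its gates have rank one greater than that of $\sigma_x$. Once the records of rank at most $n$ are known, so is $<$ on their gates. This determines the chains of rank $n$, then their ideals and traces by recursion on length, and then the records of rank $n+1$. No gate in the trace of $\sigma$ has greater rank than $\sigma$, so ranks increase strictly along $<$. It follows that there are only finitely many records of each rank.

All inductions on chains are on rank first and length second. In them we write a nonempty chain $\sigma$ as $(a,\beta)\tau$, and $b$ denotes the first gate of $\tau$ if $\tau\neq\varepsilon$. The induction hypothesis is thus available for $\tau$, $\sigma_a$, and $\sigma_b$. The case $\sigma=\varepsilon$ is always vacuous.

\begin{defn}
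The \textit{history} of a chain is given by $H(\varepsilon)=\varnothing$ and $H(\sigma)=\{c\}\cup H(\sigma_c)$, where $c$ is the last gate of $\sigma$.
\end{defn}

The history of a chain of rank $n$ has exactly one gate of each rank $1,\ldots,n$, so it contains at most one gate of any record. If $c\in H(\sigma)$, then $H(\sigma_c)$ consists of the members of $H(\sigma)$ of smaller rank than $c$.

\begin{lem}
\label{history}
Every gate that occurs in a word of $T_d(\sigma)$ belongs to $H(\sigma)$.
\end{lem}
\begin{proof}
We use induction on $\sigma$. If $\tau=\varepsilon$, then $a\in H(\sigma)$ by definition. Otherwise $b$ occurs in $T_0(\tau)$ and $a$ occurs in $T_0(\sigma_b)$, so $b\in H(\tau)=H(\sigma)$ and $a\in H(\sigma_b)\subseteq H(\sigma)$. In the same way, if $v_1<\cdots<v_k<a$, then $v_k,\ldots,v_1$ belong to $H(\sigma)$ in turn. All other gates occ_{}ur in the trace of $\sigma_a$ or of $\tau$.
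\end{proof}

\subsection{Properties of Traces}
The next three lemmas are purely combinatorial. The first will give us the frame conditions.

\begin{lem}
\label{closure}
For every chain $\sigma$ and all $d,e\geq0$:
\begin{enumerate}[{\normalfont (1)}]
\item $T_d(\sigma)\subseteq T_{d+1}(\sigma)$.
\item If $v\pi\in T_d(\sigma)$ and $\pi$ is nonempty, then $\pi\in T_{d+1}(\sigma)$.
\item If $u\pi\in T_d(\sigma)$ and $v<u$, then $vu\pi\in T_d(\sigma)$. In particular, $<$ is transitive.
\item If $u\in\Pre_d(\sigma)$, then $T_{e+1}(\sigma_u)\subseteq T_{d+e}(\sigma)$.
\end{enumerate}
\end{lem}
\begin{proof}
Each part is proved by induction on $\sigma$. In (1)--(3), words coming from $T_{d+1}(\sigma_a)$ or $T_{d-1}(\tau)$ are handled by the induction hypothesis. The set $Y(\sigma)$ is closed under the prefixing in (3). Deleting the first letter of a word in $Y(\sigma)$ leaves nothing or a word in $Y(\sigma)\cup\beta\cup T_0(\tau)\subseteq T_1(\sigma)$, which gives (2).

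For (4), note that a word in $Y(\sigma)$ begins with $a$ or with a gate in $\Pre_0(\sigma_a)$, by transitivity. So there are three cases. If $u=a$, then $T_{e+1}(\sigma_a)\subseteq T_e(\sigma)\subseteq T_{d+e}(\sigma)$. If $u\in\Pre_{d+1}(\sigma_a)$, then $T_{e+1}(\sigma_u)\subseteq T_{d+e+1}(\sigma_a)\subseteq T_{d+e}(\sigma)$. If $d\geq1$ and $u\in\Pre_{d-1}(\tau)$, then $T_{e+1}(\sigma_u)\subseteq T_{d+e-1}(\tau)\subseteq T_{d+e}(\sigma)$.
\end{proof}

\begin{lem}
\label{shape}
Let $\sigma=(a,\beta)\tau$.
\begin{enumerate}[{\normalfont (1)}]
\item $\Pre_0(\sigma)=\{a\}\cup\Pre_1(\sigma_a)$.
\item If $\tau=\varepsilon$, then $\Pre_d(\sigma)=\{a\}\cup\Pre_{d+1}(\sigma_a)$ for all $d$.
\item If $\tau\neq\varepsilon$, then $\Pre_0(\sigma)\subseteq\Pre_0(\sigma_b)$, and for $d\geq1$,
\[T_d(\sigma)=Y(\sigma)\cup\beta\cup T_{d-1}(\tau)\qquad\text{and}\qquad\Pre_d(\sigma)=\Pre_{d-1}(\tau).\]
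\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (2) are immediate from the remark on $Y(\sigma)$ in the previous proof. For (3), since $a\in\Pre_0(\sigma_b)$, Lemma \ref{closure}(4) gives $T_{e+1}(\sigma_a)\subseteq T_e(\sigma_b)$ for all $e$. Taking $e=0$ yields the first claim. Taking $e=d$ yields $T_{d+1}(\sigma_a)\subseteq T_d(\sigma_b)\subseteq T_{d-1}(\tau)$, and hence the formula for $T_d(\sigma)$. Finally, the first letters of words in $Y(\sigma)$ lie in $\Pre_0(\sigma)\subseteq\Pre_0(\sigma_b)\subseteq\Pre_0(\tau)$.
\end{proof}

Deleting a first letter normally costs one level, as in Lemma \ref{closure}(2). The cost disappears when the deleted gate was already present one level earlier.

\begin{lem}
\label{tails}
Let $\sigma=(a,\beta)\tau$ and let $\pi$ be a word.
\begin{enumerate}[{\normalfont (1)}]
\item If $v<a$ and $v\pi\in T_0(\sigma)$, then $\pi\in T_0(\sigma)$.
\item If $v\in\Pre_d(\sigma)$ and $v\pi\in T_{d+1}(\sigma)$, then $\pi\in T_{d+1}(\sigma)$.
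\end{enumerate}
\end{lem}
\begin{proof}
We prove both parts together by induction on $\sigma$.

(1) If $v\pi\in Y(\sigma)$, then $\pi\in Y(\sigma)$, because $v\neq a$. Otherwise $v\pi\in T_1(\sigma_a)$. As $v\in\Pre_0(\sigma_a)$, part (2) for $\sigma_a$ gives $\pi\in T_1(\sigma_a)\subseteq T_0(\sigma)$.

(2) If $v\pi\in Y(\sigma)$, then $\pi\in T_1(\sigma)\subseteq T_{d+1}(\sigma)$, so assume that $v\pi\notin Y(\sigma)$.

Suppose that $\tau=\varepsilon$. Then $v\pi\in T_{d+2}(\sigma_a)$, so $v$ has smaller rank than $a$. Hence $v\in\Pre_{d+1}(\sigma_a)$ by Lemma \ref{shape}(2). Part (2) for $\sigma_a$ gives $\pi\in T_{d+2}(\sigma_a)\subseteq T_{d+1}(\sigma)$.

Suppose that $\tau\neq\varepsilon$, and use Lemma \ref{shape}(3). We have $v\pi\in T_d(\tau)$. If $d\geq1$, then $v\in\Pre_{d-1}(\tau)$ and part (2) for $\tau$ applies. If $d=0$, then $v<b$ and part (1) for $\tau$ applies. Either way $\pi\in T_d(\tau)\subseteq T_{d+1}(\sigma)$.
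\end{proof}

\subsection{Modal Chain Extensions}
We now connect traces with formulas. For $\sigma=(a,\beta)\tau$, any formula $E$, and any $d\geq0$, we have
\begin{equation}
\label{transfer}
\lozenge^{d+1}E\in I(\sigma_a)\ \Rightarrow\ \lozenge^dE\in I(\sigma),\qquad\qquad \lozenge^dE\in I(\tau)\ \Rightarrow\ \lozenge^{d+1}E\in I(\sigma).
\end{equation}
The first implication holds by Lemma \ref{ideals}(2), since $\Gamma_a$ is disjoint from $I(\sigma_a)$. The second holds by definition.

\begin{lem}
\label{bans}
If $G$ is a type and $G\in T_d(\sigma)$, then $\lozenge^dG\in I(\sigma)$.
\end{lem}
\begin{proof}
If $d\geq1$ and $G\in\beta$, use $\lozenge G\in I(\sigma)$ and Lemma \ref{ideals}(3). In the other cases, use induction and \eqref{transfer}.
\end{proof}

A \textit{part} of $\sigma$ is a nonempty final segment of $\sigma$ or of $\sigma_c$ for some $c\in H(\sigma)$. The following theorem is the heart of the construction. It says that all the words owed to a gate $v$ can be honoured by one chain that starts at $v$ and forbids no more than is already forbidden. Clause (c) is needed only in Section \ref{addw}.

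\begin{thm}
\label{extension}
Let $d$ be least such that $v\in\Pre_d(\sigma)$. Then there is a modal chain $\rho$ with first gate $v$ such that:
\begin{enumerate}[{\normalfont (a)}]
\item every word of $T_d(\sigma)$ that begins with $v$ belongs to $T_0(\rho)$;
\item $\lozenge^dI(\rho)\subseteq I(\sigma)$;
\item either $\rho$ is a part of $\sigma$, or $\rho=(v,\varnothing)\rho'$ for a part $\rho'$ of $\sigma$ whose first gate is in $\Pre_d(\sigma)$.
\end{enumerate}
\end{thm}
\begin{proof}
We use induction on $\sigma$.

\textit{Case 1: $v=a$.} Then $d=0$, and we take $\rho=\sigma$.

\textit{Case 2: $v<a$.} Again $d=0$. Take $\rho=(v,\varnothing)\sigma$, which satisfies (c). Clause (a) follows from Lemma \ref{tails}(1) and the definition of $Y(\rho)$. For (b), the induction hypothesis for $\sigma_a$ gives a chain $\rho_0$ with first gate $v$ and $I(\rho_0)\subseteq I(\sigma_a)$. Thus $\Gamma_a$ is disjoint from the $\Gamma_v$-ideal $I(\rho_0)$, which contains $B_v$. Since $I(\sigma)$ is a $\Gamma_a$-ideal, Lemma \ref{rlemma} yields
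\[I(\rho)\subseteq\gen{I(\rho_0)\cup\lozenge I(\sigma)}{\Gamma_v}\subseteq I(\sigma).\]

In the remaining cases $v\notin\Pre_0(\sigma_a)$ and no word in $Y(\sigma)$ begins with $v$.

\textit{Case 3: $d=0$ or $\tau=\varepsilon$.} The words of $T_d(\sigma)$ that begin with $v$ lie in $T_{d+1}(\sigma_a)$. Moreover $v\notin\Pre_d(\sigma_a)$: for $d=0$ we have just said so, and for $d\geq1$ it follows from $T_d(\sigma_a)\subseteq T_{d-1}(\sigma)$. Take the chain $\rho$ that the induction hypothesis provides for $\sigma_a$ and $d+1$. Then (a) holds, and (b) follows from \eqref{transfer}. Clause (c) is inherited, since parts of $\sigma_a$ are parts of $\sigma$ and $\Pre_{d+1}(\sigma_a)\subseteq\Pre_d(\sigma)$.

\textit{Case 4: $d\geq1$ and $\tau\neq\varepsilon$.} By Lemma \ref{shape}(3), the words of $T_d(\sigma)$ that begin with $v$ lie in $T_{d-1}(\tau)$, and $d-1$ is the least level at which $v$ appears for $\tau$. Take the chain $\rho$ provided for $\tau$ and $d-1$. Again (a) holds and (b) follows from \eqref{transfer}. Clause (c) is inherited, since parts of $\tau$ are parts of $\sigma$ and $\Pre_{d-1}(\tau)=\Pre_d(\sigma)$.
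\end{proof}

For a record $x$, let $G_x$ be the unique type in $\Gamma_x$, and let $D(x)$ be the set of types $G$ with $\lozenge G\in\Gamma_x$.

\begin{cor}
\label{diamonds}
Let $x$ be a record and $v$ a gate.
\begin{enumerate}[{\normalfont (1)}]
\item If $v\in\Pre_1(\sigma_x)$, then $D(x)\subseteq D(v)$.
\item If $v\in\Pre_0(\sigma_x)$, then $B_v\notin\Gamma_x$ and $G_x\in D(v)\setminus D(x)$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $\rho$ as in Theorem \ref{extension} for $v$ and $\sigma_x$. The ideal $I(\rho)$ contains $B_v$ and every type outside $D(v)$. In (1) we have $\lozenge I(\rho)\subseteq I(\sigma_x)$, using Lemma \ref{ideals}(3) if $d=0$. In (2) we have $I(\rho)\subseteq I(\sigma_x)$. As $\Gamma_x$ is disjoint from $I(\sigma_x)$, it remains only to see that $G_x\notin D(x)$. For this, write $x=(\sigma_x,A)$. Then $\vdash G_x\to A$ and $\square\neg A\in\Gamma_x$.
\end{proof}

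\subsection{The Trace Model}

\begin{defn}
The \textit{trace model} $\trm$ has the records as its points, with the following relations and valuation.
\begin{enumerate}[(i)]
\item $w\R y$ if some gate of $w$ belongs to $\Pre_0(\sigma_y)$.
\item $y\sqsubseteq_w z$ if $w\R y$ and every word of $T_0(\sigma_y)$ that begins with a gate of $w$ belongs to $T_0(\sigma_z)$. We use $\sqsubseteq_w$ as $S_w$.
\item A variable $p$ is true at $x$ if $p\in\Gamma_x$.
\end{enumerate}
\end{defn}

By Lemma \ref{history}, the gate in (i) is unique when it exists.

\begin{prop}
\label{frame}
The frame of $\trm$ is a Veltman frame satisfying {\normalfont (FR)}, and its $R$-paths have at most $M$ steps.
\end{prop}
\begin{proof}
The relation $R$ is transitive because $<$ is. If $w\R y$, then $D(y)\subsetneq D(w)$ by Corollary \ref{diamonds}, which bounds the length of paths. Clearly $\sqsubseteq_w$ is a reflexive and transitive relation on the $R$-successors of $w$. Lemma \ref{closure}(4) shows that
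\begin{equation}
\label{step}
y\R z\quad\text{implies}\quad T_0(\sigma_y)\subseteq T_1(\sigma_y)\subseteq T_0(\sigma_z),
\end{equation}
so $w\R y\R z$ implies $y\sqsubseteq_w z$.

For (FR), suppose that $w\R x\R y\sqsubseteq_w y'\R z$. Let $u\pi\in T_0(\sigma_y)$, where $u$ is a gate of $x$, and let $v$ be the gate of $w$ with $v<u$. By Lemma \ref{closure}(3) we have $vu\pi\in T_0(\sigma_y)$, and so $vu\pi\in T_0(\sigma_{y'})$. By Lemma \ref{closure}(2) we have $u\pi\in T_1(\sigma_{y'})$, and then $u\pi\in T_0(\sigma_z)$ by \eqref{step}. Hence $y\sqsubseteq_x z$.
\end{proof}

\begin{lem}[Truth]
\label{truth}
For every record $w$ and every $C\in\Phi$, we have $\trm,w\Vdash C$ if and only if $C\in\Gamma_w$.
\end{lem}
\begin{proof}
We use induction on $C$. Only the case $C=A\rhd B$ needs an argument.

Suppose that $A\rhd B\notin\Gamma_w$. Let $a$ be the gate $(w,B)$ and let $\rho$ be the one-entry chain $(a,\varnothing)$. Then $I(\rho)=\gen{\{B\}}{\Gamma_w}$ does not contain $A$, so $y=(\rho,A)$ is a record with $w\R y$ and $A\in\Gamma_y$. If $y\sqsubseteq_w z$, then $a\in\Pre_0(\sigma_z)$, so $B\notin\Gamma_z$ by Corollary \ref{diamonds}. By the induction hypothesis, $w\nVdash A\rhd B$.

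Suppose that $A\rhd B\in\Gamma_w$, that $w\R y$, and that $y\Vdash A$, so that $A\in\Gamma_y$. Apply Theorem \ref{extension} to $\sigma_y$ and the gate of $w$ in $\Pre_0(\sigma_y)$. We obtain a chain $\rho$ such that $I(\rho)$ is a $\Gamma_w$-ideal contained in $I(\sigma_y)$. Then $A\notin I(\rho)$, and therefore $B\notin I(\rho)$. So $z=(\rho,B)$ is a record. We have $y\sqsubseteq_w z$ by clause (a), and $z\Vdash B$ by the induction hypothesis.
\end{proof}

\begin{thm}[Completeness]
\label{ilr}
A formula is a theorem of $\ILR$ if and only if it is valid on all Veltman frames satisfying {\normalfont (FR)}.
\end{thm}
\begin{proof}
One direction is Theorem \ref{sound}. For the other, take $\logic=\ILR$. Since $\nvdash\varphi$, the pair $(\varepsilon,\neg\varphi)$ is a record. By Proposition \ref{frame} and Lemma \ref{truth}, it refutes $\varphi$ on a frame of the required kind.
\end{proof}

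The principle $\mathsf{P}_0$, which is $A\rhd\lozenge B\to\square(A\rhd B)$, also corresponds to (FR) \cite{newprinciple}. So the formulas valid on all frames of the incomplete logic $\mathsf{ILP}_0$ are exactly the theorems of $\ILR$.

\section{Adding the Principle $\axW$}
\label{addw}

\subsection{The Strict Trace Model}
Let $\logic=\ILWR$. To obtain (FW) we shrink the relations $\sqsubseteq_w$, and to obtain a finite model we discard most records. Both changes use the sets $\beta_i$. As in the completeness proof for $\mathsf{ILW}$ \cite{djvw}, a point that is created as an $S_w$-witness for $y$ will ban the type of $y$ from the points above it.

\begin{defn}
By recursion on rank, a chain is \textit{strict} if all of its gates belong to strict records, and $\beta\cap D(b)\neq\varnothing$ whenever $(a,\beta)$ and $(b,\beta')$ are consecutive entries. A record $x$ is \textit{strict} if $\sigma_x$ is.
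\end{defn}

If $\sigma$ is strict, then so are all of its parts, and all gates in $H(\sigma)$ belong to strict records. For records $w$ and $y$, let $\Ban_w(y)$ be the set of types $G$ such that the word $aG$ is in $T_0(\sigma_y)$ for some gate $a$ of $w$. Note that $y\sqsubseteq_w z$ implies $\Ban_w(y)\subseteq\Ban_w(z)$.

\begin{defn}
The \textit{strict trace model} $\trm^{s}$ has the strict records as its points, with $R$ and the valuation inherited from $\trm$. We put $y\S{w}z$ if $y\sqsubseteq_w z$ and
\begin{center}
for every $s$ with $w\R s\R y$, either $s\R z$ or $\Ban_w(s)\subsetneq\Ban_w(z)$.
\end{center}
\end{defn}

\begin{prop}
\label{wframe}
The frame of $\trm^{s}$ is a Veltman frame satisfying {\normalfont (FR)} and {\normalfont (FW)}.
\end{prop}
\begin{proof}
We use Proposition \ref{frame} throughout. The relation $S_w$ is clearly reflexive, and $w\R y\R z$ implies $y\S{w}z$ because $R$ is transitive. For transitivity, let $y\S{w}z\S{w}z'$ and $w\R s\R y$. If $s\R z$, apply $z\S{w}z'$ to $s$. Otherwise $\Ban_w(s)\subsetneq\Ban_w(z)\subseteq\Ban_w(z')$.

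For (FR), let $w\R x\R y\S{w}y'\R z$. Then $y\sqsubseteq_x z$. If $x\R s\R y$, then $w\R s\R y\sqsubseteq_w y'\R z$, so $s\R z$ by (FR) in $\trm$. Hence $y\S{x}z$.

For (FW), suppose that $y_0\S{w}s_0\R y_1\S{w}s_1\R\cdots$. We have $s_i\sqsubseteq_w s_{i+1}$ for all $i$, so the finite sets $\Ban_w(s_i)$ are eventually constant. From then on, $w\R s_i\R y_{i+1}\S{w}s_{i+1}$ forces $s_i\R s_{i+1}$. This is an infinite $R$-path, which is impossible.
\end{proof}

\begin{lem}[Truth]
\label{wtruth}
For every strict record $w$ and every $C\in\Phi$, we have $\trm^{s},w\Vdash C$ if and only if $C\in\Gamma_w$.
\end{lem}
\begin{proof}
Again only $C=A\rhd B$ needs attention. If $A\rhd B\notin\Gamma_w$, the argument of Lemma \ref{truth} applies, because the record $y$ built there is strict and $S_w$ is contained in $\sqsubseteq_w$.

Suppose that $A\rhd B\in\Gamma_w$, and that $y$ is a strict record with $w\R y$ and $A\in\Gamma_y$. Let $a$ be the gate of $w$ in $\Pre_0(\sigma_y)$, and let $\rho=(a,\beta)\rho'$ be the chain given by Theorem \ref{extension}. Put
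\[\rho^+=(a,\beta\cup\{G_y\})\rho'.\]
Since $I(\rho)\subseteq I(\sigma_y)$, we have $G_y\notin I(\rho)$. Lemma \ref{wlemma} gives
\[G_y\notin\gen{I(\rho)\cup\{\lozenge G_y\}}{\Gamma_w}=I(\rho^+).\]
As $\vdash G_y\to A$ and $A\rhd B\in\Gamma_w$, it follows that $B\notin I(\rho^+)$. So $z=(\rho^+,B)$ is a record.

We check that $z$ is strict, using clause (c) of Theorem \ref{extension}. If $\rho$ is a part of $\sigma_y$, then it is strict, and so is $\rho^+$. Otherwise $\rho'$ is a part of $\sigma_y$ whose first gate $b$ lies in $\Pre_0(\sigma_y)$. Then $\rho'$ is strict and $G_y\in D(b)$ by Corollary \ref{diamonds}, so $\rho^+$ is strict.

Finally we check that $y\S{w}z$. We have $y\sqsubseteq_w z$ because $T_0(\rho)\subseteq T_0(\rho^+)$. Let $w\R s\R y$. Then $\Ban_w(s)\subseteq\Ban_w(y)\subseteq\Ban_w(z)$, and $G_y\in\Ban_w(z)$. If $G_y$ were in $\Ban_w(s)$, then Lemmas \ref{closure}(2) and \ref{bans} would give $\lozenge G_y\in I(\sigma_s)$. But $\lozenge G_y\in\Gamma_s$ by Corollary \ref{diamonds}. Hence $\Ban_w(s)\subsetneq\Ban_w(z)$.
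\end{proof}

\subsection{Finiteness}
It remains to bound the ranks of strict records. We first strengthen Corollary \ref{diamonds}(1).

\begin{lem}
\label{progress}
If $x$ is strict and $v\in\Pre_1(\sigma_x)$, then $D(x)\subsetneq D(v)$.
\end{lem}
\begin{proof}
We claim that if $\sigma$ is strict, $d\geq1$, and $v\in\Pre_d(\sigma)\setminus\Pre_{d-1}(\sigma)$, then $T_d(\sigma)$ contains a type from $D(v)$. The proof is by induction on $\sigma$, using Lemma \ref{shape}. If $\tau=\varepsilon$, apply the induction hypothesis to $\sigma_a$ and $d+1$. If $\tau\neq\varepsilon$ and $d\geq2$, apply it to $\tau$ and $d-1$. If $\tau\neq\varepsilon$ and $d=1$, then $v\in\Pre_0(\tau)=\{b\}\cup\Pre_1(\sigma_b)$, so $D(b)\subseteq D(v)$ by Corollary \ref{diamonds}. By strictness, $\beta\subseteq T_1(\sigma)$ contains a type from $D(b)$. This proves the claim.

Now $D(x)\subseteq D(v)$ by Corollary \ref{diamonds}, and the inclusion is proper if $v\in\Pre_0(\sigma_x)$. Otherwise the claim gives a type $G\in D(v)\cap T_1(\sigma_x)$, and $G\notin D(x)$ by Lemma \ref{bans}.
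\end{proof}

The \textit{height} $h(x)$ of a record is the number of steps in a longest $R$-path ending at $x$. Thus $h(x)\leq M$. For a chain $\sigma$ and $k\geq0$, put
\[h_k(\sigma)=\max\bigl(\{k\}\cup\{h(v)+1+k-j : j\leq k,\ v\in\Pre_j(\sigma)\}\bigr).\]
Then $h_0(\sigma_x)=h(x)$ and $h_k(\sigma)\geq h_0(\sigma)+k$. The next lemma says that a gate of the history can be delayed only if it, or some later gate, is high.

\begin{lem}
\label{height}
If $v\in H(\sigma)\setminus\Pre_{k+1}(\sigma)$, then some $u\in H(\sigma)$ whose rank is at least that of $v$ satisfies $h(u)>h_k(\sigma)$.
\end{lem}
\begin{proof}
We use induction on $\sigma$, together with Lemma \ref{shape}.

Suppose that $\tau=\varepsilon$. Then $\Pre_j(\sigma)=\{a\}\cup\Pre_{j+1}(\sigma_a)$ for all $j$, and $h(a)+1+k\leq h_{k+1}(\sigma_a)$. So $h_k(\sigma)\leq h_{k+1}(\sigma_a)$. Since $v\in H(\sigma_a)\setminus\Pre_{k+2}(\sigma_a)$, the induction hypothesis for $\sigma_a$ and $k+1$ provides $u$.

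Suppose that $\tau\neq\varepsilon$. Then $v\in H(\tau)\setminus\Pre_k(\tau)$. Also $h_0(\sigma)\leq h(b)$, because $\Pre_0(\sigma)\subseteq\Pre_0(\sigma_b)$.

Let $k\geq1$. In the definition of $h_k(\sigma)$, the term $k$ and the terms with $j=0$ are at most $h(b)+k$, which is at most $h_{k-1}(\tau)$ since $b\in\Pre_0(\tau)$. The terms with $j\geq1$ also occur in $h_{k-1}(\tau)$. So $h_k(\sigma)\leq h_{k-1}(\tau)$, and the induction hypothesis for $\tau$ and $k-1$ provides $u$.

Let $k=0$. It suffices to find $u$ with $h(u)>h(b)$. If $\tau$ has more than one entry, take its last gate, which has the largest rank in $H(\sigma)$. Otherwise $v\in H(\sigma_b)\setminus\Pre_1(\sigma_b)$, and the induction hypothesis for $\sigma_b$ provides $u$.
\end{proof}

\begin{prop}
\label{finite}
The model $\trm^{s}$ is finite.
\end{prop}
\begin{proof}
Let $x$ be strict, and list $H(\sigma_x)$ as $c_1,\ldots,c_n$ in order of rank, so that $H(\sigma_{c_j})=\{c_1,\ldots,c_{j-1}\}$. Suppose that $i<j$ and that $h(c_l)\leq h(c_j)$ whenever $i\leq l<j$. Lemma \ref{height} with $k=0$ gives $c_i\in\Pre_1(\sigma_{c_j})$, and so $D(c_j)\subsetneq D(c_i)$ by Lemma \ref{progress}.

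Consequently, an interval of the list on which all heights are at most $t$ has at most $M+1$ members of height exactly $t$. Removing them leaves at most $M+2$ intervals on which all heights are less than $t$. By induction on $t$, the interval has fewer than $(M+2)^{t+1}$ members. Taking $t=M$ gives $n<(M+2)^{M+1}$. So the ranks of strict records are bounded, and there are finitely many records of each rank.
\end{proof}

\begin{thm}[Completeness and decidability]
\label{ilwr}
The following are equivalent for every formula $\varphi$:
\begin{enumerate}[{\normalfont (1)}]
\item $\varphi$ is a theorem of $\ILWR$;
\item $\varphi$ is valid on all Veltman frames satisfying {\normalfont (FR)} and {\normalfont (FW)};
\item $\varphi$ is valid on all finite Veltman frames satisfying {\normalfont (FR)} and {\normalfont (FW)}.
\end{enumerate}
Moreover, $\ILWR$ is decidable.
\end{thm}
\begin{proof}
Theorem \ref{sound} shows that (1) implies (2), and (2) trivially implies (3). If (1) fails, then $(\varepsilon,\neg\varphi)$ is a strict record. By Lemma \ref{wtruth} it refutes $\varphi$ in $\trm^{s}$, so (3) fails by Propositions \ref{wframe} and \ref{finite}.

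Both frame conditions can be checked effectively on a finite frame. Hence the theorems and the non-theorems of $\ILWR$ are both recursively enumerable.
\end{proof}

A Veltman frame becomes a Verbrugge frame with the same valid formulas if we let $S_w$ relate $y$ to those sets of $R$-successors of $w$ that contain an $S_w$-successor of $y$. So $\ILWR$ is complete, and has the finite model property, for Verbrugge semantics as well.

\section{Future Work}
Our bound on ranks relies on $\axW$, and we do not know whether $\ILR$ has the finite model property with respect to Veltman frames. The bound is also large, and it leaves the exact complexity of $\ILWR$ undetermined. Finally, we have not treated the two series of principles in \cite{series}. Their frame conditions likewise prescribe predecessors for points that are built later, so it is natural to ask whether a different choice of trace yields completeness for them too.

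\begin{thebibliography}{99}

\bibitem{berarducci} A. Berarducci, The interpretability logic of Peano arithmetic, \textit{Journal of Symbolic Logic} 55 (1990), 1059--1089.

\bibitem{smart} M. B\'ilkov\'a, E. Goris, and J. J. Joosten, Smart labels, in \textit{Liber Amicorum for Dick de Jongh}, ILLC, Amsterdam, 2004.

\bibitem{christensen} A. Christensen, First-order Fischer Servi logic, arXiv preprint, 2024.

\bibitem{labelling} E. Goris, M. B\'ilkov\'a, J. J. Joosten, and L. Mikec, Theory and application of labelling techniques for interpretability logics, \textit{Mathematical Logic Quarterly} 68 (2022), 352--374.

\bibitem{matters} E. Goris and J. J. Joosten, Modal matters for interpretability logics, \textit{Logic Journal of the IGPL} 16 (2008), 371--412.

\bibitem{newprinciple} E. Goris and J. J. Joosten, A new principle in the interpretability logic of all reasonable arithmetical theories, \textit{Logic Journal of the IGPL} 19 (2011), 1--17.

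\bibitem{series} E. Goris and J. J. Joosten, Two new series of principles in the interpretability logic of all reasonable arithmetical theories, \textit{Journal of Symbolic Logic} 85 (2020), 1--25.

\bibitem{djv} D. de Jongh and F. Veltman, Provability logics for relative interpretability, in P. P. Petkov (ed.), \textit{Mathematical Logic}, Plenum Press, 1990, 31--42.

\bibitem{djvw} D. de Jongh and F. Veltman, Modal completeness of ILW, in \textit{Essays Dedicated to Johan van Benthem on the Occasion of His 50th Birthday}, Amsterdam University Press, 1999.

\bibitem{survey} J. J. Joosten, J. Mas Rovira, L. Mikec, and M. Vukovi\'c, An overview of Verbrugge semantics, a.k.a.\ generalised Veltman semantics, in \textit{Dick de Jongh on Intuitionistic and Provability Logics}, Outstanding Contributions to Logic 28, Springer, 2024.

\bibitem{joostenvisser} J. J. Joosten and A. Visser, The interpretability logic of all reasonable arithmetical theories, \textit{Erkenntnis} 53 (2000), 3--26.

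\bibitem{mikec} L. Mikec, \textit{On Logics and Semantics for Interpretability}, PhD thesis, University of Zagreb and University of Barcelona, 2021.

\bibitem{mikecvukovic} L. Mikec and M. Vukovi\'c, Interpretability logics and generalised Veltman semantics, \textit{Journal of Symbolic Logic} 85 (2020), 749--772.

\bibitem{shavrukov} V. Yu. Shavrukov, The logic of relative interpretability over Peano arithmetic (in Russian), preprint, Steklov Mathematical Institute, Moscow, 1988.

\bibitem{visser} A. Visser, Interpretability logic, in P. P. Petkov (ed.), \textit{Mathematical Logic}, Plenum Press, 1990, 175--209.

\end{thebibliography}

\end{document}
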